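\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Linv}{\mathbf{L}_{\rm inv}}
\newcommand{\ca}{\mathtt{a}}
\newcommand{\cc}{\mathtt{c}}

\title{Horizon charges and entropy to all orders in higher-derivative supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in five-dimensional supergravity the charges of a supersymmetric horizon are governed by the Chern-Simons couplings alone, at every order in the derivative expansion. The main step is the construction of an equivariant completion of Wald's Noether charge, for any symmetry that preserves a Killing spinor. Page charges, angular momenta and the Wald entropy then obey a fixed-point formula. For BPS AdS$_5$ black holes with arbitrary electric charges and angular momenta, this proves that the entropy is the Legendre transform of the Cardy-like superconformal index, with no further local corrections. Only the real near-horizon geometry is used. We also derive the constant shift previously observed between the near-horizon and thermodynamic electric charges, and give the entropy and charge constraint of the Gutowski-Reall black hole exactly in the central charges $\ca$ and $\cc$.
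\end{abstract}

\section{Introduction and summary of results}

The effective action of a string compactification contains infinitely many higher-derivative couplings, and very few of them are known. A black hole entropy can be computed exactly from this action only if it is insensitive to the unknown ones. The Chern-Simons couplings are the best understood, since in a holographic setting they are fixed by the 't~Hooft anomalies of the dual field theory.

For supersymmetric AdS$_5$ black holes \cite{GR,CCLP}, field theory suggests that nothing else matters. In a Cardy-like regime, minus the logarithm of the superconformal index is \cite{CK,OT,CRT24}
\begin{equation}\label{index}
\cI=\frac{k_{IJK}\,\varphi^I\varphi^J\varphi^K}{6\,\omega_1\omega_2}-k_I\varphi^I\,\frac{\omega_1^2+\omega_2^2-4\pi^2}{24\,\omega_1\omega_2}\,,\qquad \omega_1+\omega_2-2r_I\varphi^I=\mp2\pi i\,,
\end{equation}
where $k_{IJK}$ and $k_I$ are the cubic and linear anomalies and $r_I$ are the charges of the supercharge. The Legendre transform of the first term gives the Bekenstein-Hawking entropy \cite{HHZ,CCMM,CKKN}.

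At first order in the four-derivative couplings, \eqref{index} was matched with the black hole action in \cite{BDRV,CRT22,CRT24}. Cassani, Ruip\'erez and Turetta \cite{CRT23} then constructed charges obeying a Gauss law and evaluated them on the corrected near-horizon geometry of minimal supergravity, for equal angular momenta. Cano and David \cite{CD} extended this to unequal angular momenta. Both works are at first order in the corrections, and both find agreement up to a frame-dependent constant in the electric charge.

More recently, \eqref{index} was obtained by equivariant localization \cite{BGS} in the theory with a Weyl-squared invariant \cite{GGPS}. For general higher-derivative theories, it has been conjectured that the supersymmetric action is an equivariant integral of the anomaly polynomial \cite{CT,BGGPS}. Non-renormalization results are known for AdS$_3$ horizons \cite{KL}, for D-terms in four dimensions \cite{dWKvZ,BBIM}, and for the leading stringy correction to a family of AdS$_5\times S^5$ black holes \cite{MS}. To our knowledge, there is no derivation of the AdS$_5$ charges and Wald entropy that allows for arbitrary couplings.

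In this paper we give one. The result is the fixed-point formula \eqref{main}, which computes the horizon charge of every symmetry preserving a Killing spinor. It holds for any number of derivatives and any covariant matter fields, and the supersymmetry algebra only needs to close on shell. We do not need the explicit Lagrangian, the supersymmetry variations or the solution.

The proof is a descent argument, and its ingredients have separate origins. The equivariant form of the supergravity BRST algebra is taken from \cite{IR,dWMR}, and the Cartan model on field space from topological gauge theory \cite{BS}. The descent relies on Wald's lemma on identically closed forms \cite{Wald90}. The idea of pairing a gauge-invariant form with the anomaly form on a filling is due to \cite{BGGPS}, where it is applied to the action. The new step is to run the descent together with a field variation and a second gauge parameter, so that it produces the completion of the Noether charge.

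For a spherical horizon, the formula says that the electric charges, the angular momenta and the Wald entropy are exactly related by the Legendre transform of \eqref{index}. It also shows that the constant found in \cite{CRT23} equals $-k_I/12$ and comes from a Pontryagin number. In minimal supergravity with equal angular momenta $J$ and R-charge $Q$, we obtain
\begin{equation}\label{exactS}
\cS=\pi\sqrt{3Q^2-16\,\ca J-\frac{8(\ca-\cc)^2\,(3Q+8\ca-2\cc)}{3\cc-2\ca}}\,.
\end{equation}
The first two terms are the result of \cite{CRT23}. The last term accounts for all higher orders.

We assume that the corrected supersymmetric horizon exists, as is customary in localization computations. Our statements concern the classical charges of a local action, so loops of light fields are not included. Higher-form gauge potentials are also left out.

The paper is organized as follows. Section~\ref{sec:charges} defines the charges and states the formula, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:AdS} applies it to AdS$_5$ black holes. Section~\ref{sec:remarks} contains remarks on other horizons and other dimensions.

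\section{Horizon charges in higher-derivative supergravity}\label{sec:charges}

\subsection{Setting the stage}

The fields $\Psi$ are the vielbein, gauge fields for a compact group $G$, the gravitini, and any matter fields that transform covariantly. We collect the gauge fields and the spin connection into $\sA^\alpha$, with curvature $\sF^\alpha$. The Lagrangian five-form is
\begin{equation}
\mathbf L=\Linv+\mathbf L_{\rm CS}\,,
\end{equation}
where $\Linv$ is local and gauge invariant, and $\mathbf L_{\rm CS}$ is the Chern-Simons form of an invariant cubic polynomial $P(\sF)$. We allow $\Linv$ to be a formal power series in a parameter $\alpha$ with local coefficients. In that case everything below holds order by order.

Let $P_\alpha=\partial P/\partial\sF^\alpha$. The variation of $\mathbf L_{\rm CS}$ is $\delta\sA^\alpha\wedge P_\alpha$ up to an exact form, so covariant integration by parts gives
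\begin{equation}\label{firstvar}
\delta\Linv+\delta\sA^\alpha\wedge P_\alpha=\mathbf E\cdot\delta\Psi+\diff\boldsymbol\Theta(\delta\Psi)\,.
\end{equation}
Here $\mathbf E=0$ are the complete field equations and $\boldsymbol\Theta$ is gauge invariant. The symbol $\approx$ denotes equality modulo $\mathbf E$, its linearization $\delta\mathbf E$, and their derivatives.

A bosonic gauge parameter $s=(\xi,\chi)$ consists of a vector field and a parameter for $G$ and Lorentz transformations. It acts as
\begin{equation}
\delta_s\sA=\mathcal L_\xi\sA+D\chi=\iota_\xi\sF+Dp_s\,,\qquad p_s=\chi+\iota_\xi\sA\,.
\end{equation}
The momentum map $p_s$ is covariant.

Next we specify what we mean by supergravity. Let $\epsilon$ be an arbitrary commuting spinor field, and let $\cQ\Psi$ be the supersymmetry variation with parameter $\epsilon$. It is local and covariant, and it maps the field equations into themselves. On shell, the square of this variation is a bosonic gauge transformation plus a supersymmetry transformation. The former has a parameter $\kappa=(K,\chi_\kappa)$, with $K$ and $p_\kappa$ local, covariant and quadratic in $\epsilon$. The latter is absorbed by letting $\cQ$ act on $\epsilon$. The algebra and its Jacobi identities then read
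\begin{equation}\label{algebra}
\cQ^2\Psi\approx-\delta_\kappa\Psi\,,\qquad \cQ^2\epsilon\approx-\delta_\kappa\epsilon\,,\qquad \cQ\kappa\approx0\,.
\end{equation}
This is the on-shell nilpotency of the BRST operator, with the ghosts of the bosonic symmetries stripped off \cite{IR,dWMR,BBH}. It is our only assumption about supersymmetry. It survives the elimination of auxiliary fields and local field redefinitions, so it covers the theory of \cite{CRT22,CRT23} and its higher-order completions.

A Killing spinor of a bosonic solution is an $\epsilon$, possibly complex, for which $\cQ\Psi=0$. By Grassmann parity $\cQ\epsilon$ is odd in the fermions, so it vanishes too. Hence $\delta_\kappa$ annihilates both the solution and $\epsilon$.

\subsection{Identically closed forms}

We will repeatedly use a covariant version of the lemma of \cite{Wald90}.

\paragraph{Lemma.} \emph{Let $u$ be a set of covariant fields that obey no equations. Let $\boldsymbol\alpha$ be a local gauge-invariant $q$-form, polynomial of degree $m\geq1$ in $u$ and its derivatives. Its coefficients may depend on other fields, subject to covariant equations that do not involve $u$. If $q<5$ and $\diff\boldsymbol\alpha\approx0$, then $\boldsymbol\alpha\approx\diff\boldsymbol\beta$ with $\boldsymbol\beta$ of the same type. For $q=0$ this means $\boldsymbol\alpha\approx0$.}

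\medskip
To prove it, polarize $\boldsymbol\alpha$ to an $m$-linear differential operator of total order $r$, written in terms of symmetrized covariant derivatives. Let $\sigma(k_1,\dots,k_m)$ be its principal symbol and put $k=\sum_ik_i$. The derivatives of $u$ are unconstrained, so the terms of order $r+1$ in $\diff\boldsymbol\alpha$ give $k\wedge\sigma\approx0$.

Let $h$ be the contraction with $\partial/\partial k$, taken at fixed $k_i-k_j$. On $q$-forms of degree $\ell$ in $k$ one has
\begin{equation}
h(k\wedge\sigma)+k\wedge h\sigma=(5-q+\ell)\,\sigma\,.
\end{equation}
The coefficient is positive, so $\sigma\approx k\wedge\sigma'$. The new symbol $\sigma'$ is covariant and has the permutation symmetry of $\sigma$. If $\boldsymbol\beta$ has symbol $\sigma'$, then $\boldsymbol\alpha-\diff\boldsymbol\beta$ is closed and of lower order. For $r=0$ or $q=0$ the same identity gives $\sigma\approx0$. The lemma follows by induction on $r$.

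\subsection{The charges and the fixed-point formula}\label{sec:def}

Let us insert $\delta=\delta_s$ in \eqref{firstvar}. Since $P(\sF)$ is a six-form, it vanishes, and the left-hand side becomes $\diff(\iota_\xi\Linv+p_s^\alpha P_\alpha)$. The lemma with $u=(\xi,p_s)$ then gives a gauge-invariant three-form $\mathbf q_s$, unique up to an exact form, such that
\begin{equation}\label{qs}
\diff\mathbf q_s\approx\boldsymbol\Theta(\delta_s\Psi)-\iota_\xi\Linv-p_s^\alpha P_\alpha\,.
\end{equation}
This is the covariant part of the Noether charge of \cite{Wald93,IW}. See \cite{ALNR} for a related covariant treatment of Chern-Simons terms.

Consider a bosonic solution with an Abelian algebra $\mathfrak t$ of symmetries. We assume that their vector fields are tangent to a closed spacelike three-manifold $\cH$, on which they generate a torus action. By a \emph{filling} we mean a compact oriented four-manifold $W$ with $\partial W=\cH$, to which the bundles and the action of $\mathfrak t$ extend, together with an invariant extension of $\sA$.

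For the Lorentz bundle this is understood as follows. The normal bundle $\mathcal N$ of $\cH$ is trivialized by its two null directions. After adding a trivial line, which does not affect $P$, we extend $T\cH\oplus\mathcal N$ as $TW\oplus\mathcal N$. A boost fixing $\cH$ acts trivially on $W$ and as a constant boost on $\mathcal N$. Invariant connections are obtained by respecting this splitting and averaging over the torus.

The charge of $s\in\mathfrak t$ is
\begin{equation}\label{charge}
N[s]=\int_{\cH}\mathbf q_s+\int_Wp_s^\alpha P_\alpha\,.
\end{equation}
By \eqref{qs}, it obeys a Gauss law along any invariant hypersurface. It does not depend on how $\sA$ is extended. A different filling changes it by a characteristic number of a closed four-manifold.

\paragraph{Relation to the Page and Noether charges.} For Abelian gauge fields we write $P=F^I\wedge\boldsymbol\Lambda_I$ and $\mathbf L_{\rm CS}=A^I\wedge\boldsymbol\Lambda_I$, with
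\begin{equation}\label{Lambda}
\boldsymbol\Lambda_I=\frac{1}{4\pi^2}\Big(\frac16\,k_{IJK}F^J\wedge F^K-\frac1{24}\,k_I\,\mathbf p\Big)\,,\qquad \mathbf p=\frac12R^{ab}\wedge R_{ab}\,.
\end{equation}
Suppose that the $A^I$ are global invariant one-forms on $W$. We have
\begin{equation}
\delta\mathbf L_{\rm CS}=\delta\sA^\alpha\wedge P_\alpha-\diff\big(A^I\wedge\delta\sA^\alpha\wedge\partial_\alpha\boldsymbol\Lambda_I\big)\,.
\end{equation}
It follows that the Noether current of the full Lagrangian is the derivative of $\mathbf q_s+A^I\wedge p_s^\alpha\partial_\alpha\boldsymbol\Lambda_I$. The improvement of \cite{CRT23} adds $\chi^I\boldsymbol\Delta_I$, where $\diff\boldsymbol\Delta_I=\boldsymbol\Lambda_I$. When $s$ is a symmetry, $Dp_s=-\iota_\xi\sF$, and on the four-manifold $W$ this gives
\begin{equation}
\diff\big(A^I\wedge p_s^\alpha\partial_\alpha\boldsymbol\Lambda_I+\chi^I\boldsymbol\Delta_I\big)=p_s^\alpha P_\alpha\,.
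\end{equation}
So \eqref{charge} is the charge of \cite{CRT23}, with $\boldsymbol\Delta_I$ computed in a frame that extends over $W$. The choice of $\boldsymbol\Theta$ is immaterial: by the lemma two choices differ by $\diff\mathbf Y(\delta\Psi)$, and $\mathbf Y(\delta_s\Psi)=0$ for a symmetry.

The electric charges, angular momenta and Wald entropy are therefore
\begin{equation}\label{QJS}
\chi^IQ_I=-N[\chi]\,,\qquad J_i=-N[\partial_i]\,,\qquad \cS=2\pi N[B]\,.
\end{equation}
Here $\chi$ is a constant gauge transformation, $\partial_i$ is a rotation, and $B$ is the boost that fixes $\cH$ and has unit surface gravity. The sign of $Q_I$ is tied to the sign convention for $A^I$.

We can now state the main result.

\paragraph{Theorem.} \emph{Let $\epsilon$ be a Killing spinor with $\kappa\in\mathfrak t_{\mathbb C}$. Suppose that $K$ has no zeros on $\cH$ and has isolated zeros $y$ in $W$. For $X\in\mathfrak t_{\mathbb C}$, let $X_1(y),X_2(y)$ be its rotation weights on $T_yW$. Then every $s\in\mathfrak t_{\mathbb C}$ with $\delta_s\epsilon=0$ has charge}
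\begin{equation}\label{main}
N[s]=\frac{\diff}{\diff t}Z(\kappa+ts)\Big|_{t=0}\,,\qquad Z(X)=4\pi^2\sum_y\frac{P\big(p_X(y)\big)}{X_1(y)\,X_2(y)}\,.
\end{equation}

At a fixed point, $p_X(y)$ is just the action of $X$ on the fibres. The function $Z$ is thus determined by $P$ and by topological data, and does not involve $\Linv$.

\section{Supersymmetric completion of the Noether charge}\label{sec:proof}

The strategy is to build the completion before imposing any symmetry. While $\epsilon$ and $s$ are arbitrary, the lemma can be applied to them. We specialize to a Killing spinor and a symmetry only at the end.

\subsection{The differential}

Let $\delta$ now be the exterior derivative on the space of $(\Psi,\epsilon)$. We assign ghost number one to $\epsilon$ and $\delta\Psi$, and ghost number two to $\delta\epsilon$ and $s$. The total degree is the sum of form degree and ghost number. The operators $\diff$, $\delta$ and $\cQ$ are odd and anticommute.

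Define an odd derivation $\hQ$, anticommuting with $\diff$, by
\begin{equation}\label{Qhat}
\hQ f=\cQ f+\delta f\,,\qquad \hQ\,\delta f=-\delta\cQ f-\delta_sf\,,\qquad \hQ s=-\delta\kappa\,,
\end{equation}
for $f=\Psi,\epsilon$. By the chain rule, the first two equations hold for any local function $f(\Psi,\epsilon)$. This operator is covariant and preserves the relation $\approx$. Using \eqref{algebra} we find
\begin{equation}\label{Qhat2}
\hQ(\kappa+s)\approx0\,,\qquad \hQ^2\approx-\delta_{\kappa+s}\,,
\end{equation}
where $\delta_{\kappa+s}$ acts covariantly on all variables, and on $s$ by the adjoint action.

The first relation is immediate. For the second, consider the derivation $\hQ^2+\delta_{\kappa+s}$. It annihilates functions $f(\Psi,\epsilon)$, because $\hQ^2f=\cQ^2f-\delta_sf$. It also annihilates $\kappa+s$ and commutes with $\hQ$, by the first relation and covariance. It therefore annihilates $\delta f=\hQ f-\cQ f$ and $s=(\kappa+s)-\kappa$ as well.

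Let $\mathcal A$ be the algebra of local gauge-invariant forms, polynomial in $\epsilon,\delta\Psi,\delta\epsilon,s$, taken modulo $\approx$ and modulo terms of degree two or more in
\begin{equation}\label{linear}
(\delta\Psi,\ \delta\epsilon,\ s)\,.
\end{equation}
The operator $\hQ$ never lowers this degree, so it acts on $\mathcal A$. On gauge-invariant forms $\delta_{\kappa+s}$ is the Lie derivative along $K+\xi$. Hence \eqref{Qhat2} implies that
\begin{equation}
\cD=\diff+\hQ+\iota_{K+\xi}
\end{equation}
squares to zero on $\mathcal A$.

On the connection we have instead $\cD^2\sA\approx-D(\chi_\kappa+\chi)$. The covariant combination
\begin{equation}
\widehat\sF=\cD\sA+\tfrac12[\sA,\sA]+\chi_\kappa+\chi=\sF+\hQ\sA+p_\kappa+p_s
\end{equation}
then satisfies $\cD\widehat\sF+[\sA,\widehat\sF]\approx0$. So $P(\widehat\sF)$ is a $\cD$-closed element of $\mathcal A$, of total degree six.

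\subsection{The descent}

We claim that there is $\Phi=\Phi_0+\dots+\Phi_5\in\mathcal A$, with $\Phi_g$ a $(5-g)$-form of ghost number $g$, such that
\begin{equation}\label{descent}
\cD\Phi+P(\widehat\sF)=0\,,\qquad \Phi_0=\Linv\,.
\end{equation}
We solve this by induction on the ghost number. At ghost number zero the equation is a six-form, so it holds trivially. At ghost number one it reads
\begin{equation}
\diff\Phi_1+\hQ\Linv+\hQ\sA^\alpha\wedge P_\alpha=0\,.
\end{equation}
By \eqref{firstvar} this is solved by $\Phi_1=\boldsymbol\Theta(\hQ\Psi)$. The sign arises because $\hQ\Psi$, placed on the left, anticommutes with $\diff$.

Suppose now that \eqref{descent} holds below ghost number $g$, with $2\leq g\leq6$. The expression $\cD(\Phi_0+\dots+\Phi_{g-1})+P(\widehat\sF)$ is $\cD$-closed. Its lowest component is the $(6-g)$-form
\begin{equation}
R_g=\hQ\Phi_{g-1}+\iota_{K+\xi}\Phi_{g-2}+P(\widehat\sF)\big|_g\,,
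\end{equation}
which must therefore satisfy $\diff R_g=0$.

Each monomial in $R_g$ contains at most one $\delta\Psi$, and has ghost number at least two. It must then contain at least one of $\epsilon$, $\delta\epsilon$, $s$. These variables obey no equations, so the lemma applies to each homogeneous part of $R_g$. For $g\leq5$ it gives $R_g=-\diff\Phi_g$, which defines $\Phi_g$. For $g=6$ it gives $R_6=0$. There are no further components, and \eqref{descent} is proved.

This is where the truncation in \eqref{linear} is needed. At second order $R_2$ would contain the presymplectic current, which is quadratic in $\delta\Psi$ and is not exact.

Finally, we identify the term of $\Phi_2$ that is linear in $s$. By \eqref{Qhat}, the corresponding term of $R_2$ is
\begin{equation}
-\boldsymbol\Theta(\delta_s\Psi)+\iota_\xi\Linv+p_s^\alpha P_\alpha\,.
\end{equation}
Comparing with \eqref{qs}, we see that $\Phi_2$ contains precisely the Noether charge $\mathbf q_s$.

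\subsection{Localization}

We now evaluate \eqref{descent} on the bosonic solution and its Killing spinor. We set $\delta\Psi=\delta\epsilon=0$ and replace $s$ by $ts$, where $\delta_s\Psi=\delta_s\epsilon=0$. All right-hand sides in \eqref{Qhat} then vanish, and so does $\hQ\Phi$. Writing $X=\kappa+ts$ and $\diff_X=\diff+\iota_{K+t\xi}$, we are left with
\begin{equation}\label{completion}
\diff_X\Phi=-P(\sF+p_X)+\mathcal O(t^2)\,.
\end{equation}
The three-form part of $\Phi$ is $\mathbf b+t\,\mathbf q_s$, where $\mathbf b$ is quadratic in $\epsilon$ and independent of $t$. Moreover $\Phi$ is invariant under $X$, since the solution, $\epsilon$ and $s$ are.

Extend $\Phi|_{\cH}$ to a form $\Phi'$ on $W$, using an invariant collar and a cutoff function, and set
\begin{equation}
\boldsymbol\gamma=P(\sF+p_X)+\diff_X\Phi'\,.
\end{equation}
This form is $\diff_X$-closed, and it equals $P(\sF+p_X)$ near the zeros of $K$. By \eqref{completion}, its pull-back to $\cH$ is $\mathcal O(t^2)$.

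Let $\nu$ be the one-form dual to the complex conjugate of $K$ in a torus-invariant Riemannian metric on $W$. For small $t$, and away from the zeros of $K$, we have $\boldsymbol\gamma=\diff_X(\nu\wedge\boldsymbol\gamma/\diff_X\nu)$. The boundary term at $\cH$ is $\mathcal O(t^2)$. The zeros give the Berline-Vergne-Atiyah-Bott contributions \cite{BV,AB}, namely $4\pi^2$ times the zero-form part of $\boldsymbol\gamma$ divided by the product of the weights. Thus $\int_W\boldsymbol\gamma=Z(X)+\mathcal O(t^2)$.

On the other hand, Stokes' theorem gives
\begin{equation}
\int_W\boldsymbol\gamma=\int_{\cH}\mathbf b+\int_Wp_\kappa^\alpha P_\alpha+t\,N[s]\,.
\end{equation}
Comparing the terms linear in $t$ yields \eqref{main}, which completes the proof.

\section{Exact thermodynamics of BPS AdS$_5$ black holes}\label{sec:AdS}

\subsection{Charges and entropy from the near-horizon geometry}

We consider $\mathcal N=2$ supergravity with $n$ unbroken Abelian gauge fields and Chern-Simons couplings \eqref{Lambda}. The gravitino has charges $r_I$, and all other couplings are arbitrary. By a BPS near-horizon geometry we mean a real solution in which $S^3$ is fibred over AdS$_2$, with ${\rm SL}(2,\mathbb R)\times{\rm U}(1)^2$ isometry and superalgebra $\mathfrak{su}(1,1|1)$. For the two-derivative Gutowski-Reall solution this algebra was found in \cite{SSS}.

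Let $\cH$ be the sphere over a point of AdS$_2$. The $\mathfrak{sl}(2,\mathbb R)$ generator that fixes this point is the boost $B$ plus a rotation and a gauge transformation. We take the $A^I$ to be smooth invariant one-forms near $\cH$, and set $\partial_0=\pm iB$. A general element of $\mathfrak t_{\mathbb C}$ is
\begin{equation}
s=s_0\,\partial_0+s_1\,\partial_1+s_2\,\partial_2+\chi^I ,
\end{equation}
where $\partial_1,\partial_2$ are the $2\pi$-periodic rotations that vanish on the two axes of $S^3$.

The superalgebra contains two supercharges of opposite R-charge and opposite boost weight, whose anticommutator is the above $\mathfrak{sl}(2,\mathbb R)$ generator plus $i$ times the R-symmetry. Let $\epsilon=\epsilon_++\epsilon_-$ be the sum of the corresponding complex Killing spinors. Then $\kappa\in\mathfrak t_{\mathbb C}$, and we write
\begin{equation}
\kappa=\omega_0\,\partial_0+\omega_1\,\partial_1+\omega_2\,\partial_2+\varphi^I ,
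\end{equation}
normalized so that $\omega_0\partial_0=-2\pi B$. The theorem requires $\omega_1\omega_2\neq0$. The real parts of $\omega_1,\omega_2$ are proportional to the coefficients with which the two angles are fibred over AdS$_2$. So the condition holds whenever these are non-zero, as in the solution of \cite{CRT23}.

The spinors $\epsilon_\pm$ are eigenspinors of $\mathfrak t$, with eigenvalues $\pm i\rho(s)$. Each generator $\partial_a$, $a=0,1,2$, vanishes somewhere on $\cH$, and there it acts on spinors with eigenvalues $\pm i/2$. With a suitable choice of sign for the $\partial_a$, we therefore have
\begin{equation}
\rho(s)=r_I\chi^I-\tfrac12(s_0+s_1+s_2)\,.
\end{equation}
The symmetries preserving $\epsilon$ form the kernel of $\rho$. Since $\kappa$ is one of them and $\omega_0=\pm2\pi i$, we recover the linear constraint in \eqref{index}.

As a filling we take the ball in $\mathbb C^2$, orienting spacetime so that $\cH$ is its boundary. The only fixed point is the origin. There the weights are $s_1,s_2$, and the momentum maps satisfy $p^I=\chi^I$ and $\frac12p^{ab}p_{ab}=s_0^2+s_1^2+s_2^2$. This gives
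\begin{equation}\label{Zsphere}
Z(\kappa)=\frac{1}{\omega_1\omega_2}\Big[\frac16\,k_{IJK}\varphi^I\varphi^J\varphi^K-\frac1{24}\,k_I\varphi^I\big(\omega_0^2+\omega_1^2+\omega_2^2\big)\Big]\,,
\end{equation}
which is the function $\cI$ in \eqref{index}. Reversing all the $A^I$ and $\partial_a$ flips the sign of all levels and charges, so the overall sign of the levels is a convention.

Let $J_0=-N[\partial_0]$, so that $J_0=\cS/\omega_0$ by \eqref{QJS}. The theorem states that
\begin{equation}\label{G}
\mathcal G=Z(\omega_a,\varphi^I)+\omega_0J_0+\omega_1J_1+\omega_2J_2+\varphi^IQ_I
\end{equation}
is stationary at $\kappa$ along the kernel of $\rho$. Since $\mathcal G$ is homogeneous of degree one, it also vanishes there. We conclude that
\begin{equation}\label{legendre}
\cS=-\cI-\omega_1J_1-\omega_2J_2-\varphi^IQ_I\,,
\end{equation}
where the right-hand side is evaluated at a stationary point subject to the constraint in \eqref{index}. This is the extremization principle of \cite{HHZ}, now valid for the Wald entropy at every order in derivatives.

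Stationarity imposes $n+2$ conditions on the $n+1$ projective parameters in $\kappa$. Eliminating these leaves a polynomial relation among $J_0,J_1,J_2,Q_I$ with real coefficients, which depend only on $k_{IJK}$, $k_I$ and $r_I$. For a real solution $J_0$ is imaginary and the other charges are real. The real and imaginary parts of the relation are then the entropy formula and the non-linear charge constraint.

Varying $\mathcal G=0$ along a family of solutions also gives
\begin{equation}
\delta\cS+\omega_1\,\delta J_1+\omega_2\,\delta J_2+\varphi^I\delta Q_I=0\,.
\end{equation}
Its real part extends the near-horizon first law of \cite{CRT23,CD} to all orders.

\subsection{The frame dependence of the electric charge}

The charges in \eqref{legendre} refer to a frame that extends over the ball. This is the frame in which $\int\boldsymbol\Delta_I$ vanishes at the boundary of global AdS$_5$, since $\mathbf p=0$ on a conformally flat space. By the Gauss law, $Q_I$ is therefore the asymptotic charge as defined in \cite{CRT23}. The near-horizon computation in that reference uses instead the left-invariant one-forms $\sigma_1,\sigma_2,\sigma_3$. We call the resulting charge $Q_I^\sigma$.

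The difference between two frames does not depend on the connection. We may then choose the flat connection on $\cH$ for which the $\sigma$'s are parallel. Its Chern-Simons form vanishes in the $\sigma$ frame, while in the ball frame it integrates to $\int_W\mathbf p$.

The $\sigma$ frame is invariant under the SU(2) that commutes with the supercharges. This group contains $\partial_1-\partial_2$, whose momentum map therefore vanishes on $\cH$. Localizing with weights $(1,-1)$, we get
\begin{equation}
\int_W\mathbf p=4\pi^2\,\frac{1^2+(-1)^2}{1\cdot(-1)}=-8\pi^2\,.
\end{equation}
In other words, the relative Pontryagin number is $-2$. From \eqref{Lambda} and \eqref{QJS} it follows that
\begin{equation}\label{shift}
Q_I=Q_I^\sigma-\frac{k_I}{12}\,.
\end{equation}

In the theory of \cite{CRT23} the R-charge is $2/(\sqrt3g)$ times the electric charge used there, and the linear anomaly is $16(\ca-\cc)=-16\pi\lambda_1\alpha/(gG_{\rm eff})$. In their normalization \eqref{shift} becomes
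\begin{equation}\label{shiftCRT}
\hat Q^*-Q^*=\frac{2\pi\lambda_1\alpha}{\sqrt3\,G_{\rm eff}}\,.
\end{equation}
This is the discrepancy that they found by comparison with the on-shell action, and that they expected to come from a frame rotation.

\subsection{Specifying to minimal supergravity}

Now let there be a single gauge field, coupling to the R-charge $Q$, so that $r=1$. The cubic and linear levels define the central charges through
\begin{equation}
k_{RRR}=\tfrac{16}{9}(5\ca-3\cc)\,,\qquad k_R=16(\ca-\cc)\,.
\end{equation}
We abbreviate $\gamma=\ca-\cc$ and $\mu=3\cc-2\ca$. For a solution with SU(2) symmetry we have $J_1=J_2=J$ and $\omega_1=\omega_2=\omega$. Substituting $\omega_0=2\varphi-2\omega$ in \eqref{G} gives
\begin{equation}
\omega^2\mathcal G=\frac{16\mu}{27}\,\varphi^3+\frac{16\gamma}{3}\,\varphi^2\omega+b\,\varphi\,\omega^2+2x\,\omega^3\,,
\end{equation}
where $b=Q-4\gamma+2J_0$ and $x=J-J_0$. This binary cubic must have a double root. The vanishing of its discriminant is
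\begin{equation}\label{disc}
b^3+16\mu\,x^2-48\gamma\,b\,x-\frac{4\gamma^2}{\mu}\big(3b^2-128\gamma\,x\big)=0\,.
\end{equation}
The left-hand side can be written as $8J_0^3+u_2J_0^2+u_1J_0+u_0$, with
\begin{equation}
\begin{aligned}
u_2&=12Q+16\ca-\frac{48\gamma^2}{\mu}\,,\\
u_1&=6Q^2-32\ca J-\frac{16\gamma^2}{\mu}\,(3Q+6\ca+2\gamma)\,,\\
u_0&=(Q-4\gamma)^3+16\mu J^2-48\gamma J(Q-4\gamma)-\frac{4\gamma^2}{\mu}\big[3(Q-4\gamma)^2-128\gamma J\big]\,.
\end{aligned}
\end{equation}
Since $J_0=\pm\cS/2\pi i$ is imaginary and non-zero, \eqref{disc} splits into
\begin{equation}
\cS^2=\frac{\pi^2}{2}\,u_1\,,\qquad 8u_0=u_1u_2\,.
\end{equation}
The first equation is \eqref{exactS}, and the second is the exact charge constraint. At first order in $\gamma$ they reduce to the relations of \cite{BDRV,CRT22}.

The explicit near-horizon charges of \cite{CRT23} provide an independent check.\footnote{For this comparison, the $\mathcal O(\alpha)$ term in the square bracket of their $J^*$ must be divided by $3+ag$. This factor appears to be missing in the printed formula.} Setting $g=G_{\rm eff}=1$, and with $a$ the parameter of their solution, they satisfy
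\begin{equation}
\frac{(\cS^*)^2}{\pi^2}-4(Q^*)^2+2\pi J^*=\frac{8\pi^2\lambda_1\alpha\,a}{(1-a)^2}=8\,Q^*\,\frac{2\pi\lambda_1\alpha}{\sqrt3}
\end{equation}
up to $\mathcal O(\alpha^2)$. The right-hand side is exactly absorbed by the shift \eqref{shiftCRT}. So the first-order entropy formula holds in terms of the ball-frame charge $\hat Q^*$, as \eqref{exactS} requires.

\section{Remarks on other horizons and dimensions}\label{sec:remarks}

Nothing in Section~\ref{sec:AdS} requires a gauging. For $r_I=0$, equation \eqref{legendre} gives the entropy of spherical BPS horizons in ungauged supergravity, to all orders.

The theorem also allows for non-trivial gauge bundles. As an example, take $\cH=S^1\times S^2$ in the ungauged theory, with $\partial_1$ along the ring and Killing spinors invariant under $\partial_1$. The constraint is then $\omega_0+\omega_2=0$. The filling $D^2\times S^2$ has two fixed points, with weights $(\omega_1,\pm\omega_2)$ and momentum maps $\varphi^I\pm n^I\omega_2/2$, where $n^I=-\frac1{2\pi}\int_{S^2}F^I$. With $k_{IJ}=k_{IJK}n^K$, we find
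\begin{equation}
Z=\frac{1}{\omega_1}\Big(\frac12\,k_{IJ}\varphi^I\varphi^J+\frac{c_L}{24}\,\omega_0^2\Big)-\frac{k_In^I}{24}\,\omega_1\,,\qquad c_L=k_{IJ}n^In^J-2k_In^I\,.
\end{equation}
If $k_{IJ}$ has an inverse $k^{IJ}$, stationarity of \eqref{G} gives
\begin{equation}
(J_0-J_2)^2=\frac{c_L}{6}\Big(J_1-\frac12\,k^{IJ}Q_IQ_J-\frac{k_In^I}{24}\Big)\,,
\end{equation}
in terms of the horizon charges for this filling. For real charges this implies $J_2=0$ and a Cardy formula for $\cS$. Its central charge is the one obtained from anomalies in \cite{KL}.

The derivation uses five dimensions only in the counting of form degrees. In dimension $2m+1$, with $P$ of degree $m+1$, the same proof gives \eqref{main} with
\begin{equation}
Z(X)=(-2\pi)^m\sum_y\frac{P\big(p_X(y)\big)}{X_1(y)\cdots X_m(y)}\,.
\end{equation}

Finally, at $t=0$ equation \eqref{completion} is the relation between the gauge-invariant Lagrangian and the anomaly form conjectured in \cite{BGGPS}, for the class of theories considered here. Turning it into a formula for the renormalized action would require control of the boundary terms at all orders, which we have not attempted. The horizon charges, and hence the entropy, do not depend on those terms.

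\end{document}
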